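\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\hat\kappa}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf An Exact Dispersion Relation for Double Negative Metamaterials:
A Short Proof of the Chen--Lipton Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Lipton proved that Bloch waves in a crystal of plasmonic and high
dielectric rods are given by convergent power series whose leading terms are
governed by an effective permittivity and permeability. We give a short,
self-contained proof. Inverting one triangular system reduces the Bloch problem
to an exact scalar equation of the same form as the quasistatic dispersion
relation. The power series then follow from the implicit function theorem, and
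the pass bands and stop bands from a comparison of signs. No higher order cell
problems, majorizing sequences or layer potentials are needed.
\end{abstract}

\section{Introduction}

A sub-wavelength array of non-magnetic rods can act as a medium whose
permittivity and permeability are both negative. Electrostatic resonances of
plasmonic rods account for the first sign, and internal resonances of high
dielectric rods for the second. Chen and Lipton \cite{CL} showed that these
effective properties control true Bloch waves at nonzero period. The purpose of
this article is to simplify the proof of that result.

The crystal has period $d$. Its rescaled cell $Y=[0,1]^2$, with coordinate
$\y=\x/d$, contains a plasmonic cross section $P$ and a high dielectric cross
section $R$. These are smooth simply connected domains with disjoint closures in
the interior of $Y$. The rest of the cell is the connected host $H$, and we put
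$D=Y\setminus\overline R$. The permittivity $\epsilon$ equals $1$ in $H$,
$1-\omega_p^2/\omega^2$ in $P$, and $\epsilon_r/d^2$ in $R$. An H-polarized Bloch
wave with wave number $k$ and direction $\kk=(\cos\theta,\sin\theta)$ has
magnetic field
\begin{equation}\label{wave}
H_3=u(\x/d)\exp\{i(k\kk\cdot\x-\omega t)\},
\end{equation}
where $u\neq0$ is $Y$-periodic. In the dimensionless variables
\[
\rho=\frac{d}{\sqrt{\epsilon_r}},\qquad \tau=\sqrt{\epsilon_r}\,k,\qquad
\eta=\rho\tau,\qquad \xi=\frac{\epsilon_r\omega^2}{c^2},\qquad
\xi_p=\frac{\epsilon_r\omega_p^2}{c^2},
\]
Maxwell's equations become
\begin{equation}\label{helm}
-(\nabla+i\eta\kk)\cdot\epsilon^{-1}(\nabla+i\eta\kk)u=\rho^2\xi u .
\end{equation}
Here $\epsilon^{-1}$ equals $1$ in $H$, $z=\xi/(\xi-\xi_p)$ in $P$, and $\rho^2$
in $R$. Thus the coefficient depends on the frequency, changes sign when
$\xi<\xi_p$, and degenerates as $\rho\to0$.

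The main result of \cite{CL}, Theorems 4.1 and 4.2 there, says that nonresonant
solutions of the quasistatic relation
$\xi\mu_{eff}=\tau^2\epsilon_{eff}^{-1}\kk\cdot\kk$ continue to solutions of
\eqref{helm} given by convergent power series in $\eta$. The proof diagonalizes
the problem in $D$ by layer potentials, solves an infinite hierarchy of cell
problems, and bounds the solutions by five coupled generating functions.

We instead treat $\eta$ and $\rho^2$ as independent variables, and divide the
equation inside $R$ by $\rho^2$. Apart from one scalar equation, the resulting
system is invertible at $\eta=\rho=0$. Solving it leaves
\[
M(\xi,\eta,\rho^2)=\tau^2E(\xi,\eta),
\]
where $M$ and $E$ are holomorphic and reduce to $\xi\mu_{eff}$ and
$\epsilon_{eff}^{-1}\kk\cdot\kk$ at $\eta=\rho=0$; see Theorem \ref{exact}. The
band structure, stated in Theorems \ref{branches}--\ref{bands}, is read off from
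this equation. We do not need the hypothesis in \cite{CL} that a certain
solvability coefficient is nonzero.

The corollary on stop bands in \cite[Theorem 4.3]{CL} is stated without a range
of wave numbers. We prove it for $0\le\eta\le\eta_*$, with $\eta_*>0$ independent
of $\rho$. Section \ref{range}, on which nothing else depends, shows that this
restriction can be dropped above the plasma frequency, and that below it the
statement can fail on the whole range $0<\eta<1$.

The closest earlier work is the two-phase analysis of Fortes, Lipton and Shipman
\cite{FLS}, which is the source of the generating function method in \cite{CL}.
They also observed that the solvability coefficient is positive when there is no
plasmonic rod. The formula for $\mu_{eff}$ goes back to Zhikov \cite{Z} and to
Bouchitt\'e and Felbacq \cite{BF}. Lipton and Viator \cite{LV} replaced majorants
by analytic perturbation theory for two frequency independent phases at fixed
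quasimomentum, whereas here the quasimomentum tends to zero with $\rho$.

Our tools are classical. The elimination is a Lyapunov--Schmidt, or Schur
complement, reduction. For positive high contrast media, Schur complements and
scalar dispersion functions appear in \cite{CEK}, and approximations uniform in
the quasimomentum for degenerating forms like \eqref{weak} are developed in
\cite{CKS}. For the electrostatic spectrum we use Poincar\'e's variational
operator \cite{KPS} and the reflection argument of $T$-coercivity theory
\cite{BCC}, phrased with Weyl sequences as in \cite{BZ}. What we add is the form
of the reduction in section \ref{reduction}, which is exact, is analytic in both
small parameters, and needs no positivity.

\section{Background, the two spectra, and effective properties}
\label{background}

Let $\sigma=1$ in $H$ and $\sigma=z$ in $P$. Write $\nabla_\eta=\nabla+i\eta\kk$
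and
\[
a(u,v)=\int_D\sigma\,\nabla_\eta u\cdot\nabla_{-\eta}\overline v,\qquad
b(u,v)=\int_R\nabla_\eta u\cdot\nabla_{-\eta}\overline v-\xi\int_Yu\overline v .
\]
These forms are holomorphic in $(\xi,\eta,\theta)$ for $\xi\ne\xi_p$, and
Hermitian when the parameters are real. With $s=\rho^2$, the weak form of
\eqref{helm} for $u\in H^1_{per}(Y)$ is
\begin{equation}\label{weak}
a(u,v)+s\,b(u,v)=0\qquad\text{for all }v\in H^1_{per}(Y).
\end{equation}

Let $\nu_j$ be the Dirichlet eigenvalues of $-\Delta$ in $R$, with real
orthonormal eigenfunctions $\phi_j$, and put $\langle\phi_j\rangle=\int_R\phi_j$.
Let $\HH$ be the space of mean zero functions in $H^1_{per}(D)$, with inner
product $(u,v)=\int_D\nabla u\cdot\nabla\overline v$. Define a self-adjoint
operator $0\le S\le1$ on $\HH$ by
\[
(Su,v)=\int_H\nabla u\cdot\nabla\overline v .
\]
The generalized electrostatic resonances $\lambda_j$ of \cite{CL} are the
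eigenvalues of $S-\frac12$, with $0$ and $\pm\frac12$ counted among them. The set
of resonant frequencies is
\[
\Sigma=\{\nu_j\}\cup\{\zeta_j\},\qquad \zeta_j=(\lambda_j+\tfrac12)\xi_p .
\]
The next theorem, proved in section \ref{spectrum}, shows that $S$ has no further
spectrum.

\begin{theorem}\label{discrete}
Every point of the spectrum of $S$ other than $0$, $\frac12$ and $1$ is an
isolated eigenvalue of finite multiplicity.
\end{theorem}

Hence $\Sigma$ is closed and countable. Call a bounded form \emph{invertible} if
the operator representing it has a bounded inverse. For $\xi\notin\Sigma$,
\begin{align}
&\int_D\sigma\nabla u\cdot\nabla\overline v
=\Big(\frac{\xi-\xi_pS}{\xi-\xi_p}\,u,v\Big)&&\text{is invertible on }\HH,
\label{outside}\\
&\int_R(\nabla u\cdot\nabla\overline v-\xi u\overline v)
&&\text{is invertible on }H^1_0(R).\label{inside}
\end{align}
So there is a unique $\psi_0\in H^1_{per}(Y)$ with $\psi_0=1$ in $D$ and
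$-\Delta\psi_0=\xi\psi_0$ in $R$, and a unique $\chi\in\HH$ with
\begin{equation}\label{cell}
\int_D\sigma(\nabla\chi+\kk)\cdot\nabla\overline v=0\qquad\text{for all }v\in\HH .
\end{equation}
Both are holomorphic in $\xi$. The effective properties of \cite{CL}, in the
integral form recorded in \cite[section 2]{CL2}, are
\begin{align}
\mu_{eff}&=\int_Y\psi_0=|D|+\sum_j\frac{\nu_j\langle\phi_j\rangle^2}{\nu_j-\xi},
\label{mu}\\
\epsilon_{eff}^{-1}\kk\cdot\kk&=\int_D\sigma(\nabla\chi+\kk)\cdot\kk
=\int_D\sigma|\nabla\chi+\kk|^2 .\label{eps}
\end{align}
The series comes from expanding $\psi_0-1$ in the $\phi_j$, and the last equality
from taking $v=\chi$ in \eqref{cell}. Expanding $\chi$ in a real orthonormal
eigenbasis $w_j$ of $S$ gives the spectral representation
\[
\epsilon_{eff}^{-1}\kk\cdot\kk=|H|+z|P|-\sum_j\frac{\xi-\xi_p}{\xi-\zeta_j}
\Big(\int_D\sigma\,\kk\cdot\nabla w_j\Big)^2,
\]
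which we shall not need. We abbreviate
\[
M_0(\xi)=\xi\mu_{eff}(\xi),\qquad E_0(\xi)=\epsilon_{eff}^{-1}(\xi)\kk\cdot\kk,
\]
so that the quasistatic dispersion relation is
\begin{equation}\label{quasi}
M_0(\xi_0)=\tau^2E_0(\xi_0).
\end{equation}

\begin{lemma}\label{monotone}
For real $\xi\notin\Sigma$ we have $M_0'>0$ and $E_0'\le0$.
\end{lemma}

\begin{proof}
By \eqref{mu}, $M_0'=|D|+\sum_j\nu_j^2\langle\phi_j\rangle^2/(\nu_j-\xi)^2$. When
the last integral in \eqref{eps} is differentiated, the terms containing
$\partial_\xi\chi$ vanish by \eqref{cell}. Thus
$E_0'=z'\int_P|\nabla\chi+\kk|^2$, and $z'=-\xi_p/(\xi-\xi_p)^2<0$.
\end{proof}

\section{Reduction to a scalar dispersion relation}
\label{reduction}

From now on $I$ is a compact interval in $(0,\infty)\setminus\Sigma$. Dependence
on the angle $\theta$ is suppressed in the notation.

\begin{theorem}\label{exact}
There are $\delta>0$, scalar functions $E(\xi,\eta)$ and $M(\xi,\eta,s)$, and a
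function $U(\xi,\eta,s)\in H^1_{per}(Y)$ with mean $1$ over $D$, all jointly
holomorphic for
$\operatorname{dist}(\xi,I),\,|\eta|,\,|s|,\,|\operatorname{Im}\theta|<\delta$,
with the following properties.
\begin{itemize}
\item For $s\ne0$, problem \eqref{weak} has a nonzero solution if and only if
\begin{equation}\label{relation}
\eta^2E(\xi,\eta)-sM(\xi,\eta,s)=0 .
\end{equation}
Its solutions are then the multiples of $U$.
\item $U(\xi,0,0)=\psi_0$, $E(\xi,0)=E_0(\xi)$ and $M(\xi,0,0)=M_0(\xi)$.
\item $E$ and $M$ are real when the parameters are real.
\end{itemize}
\end{theorem}

\begin{proof}
Step I. \emph{Splitting the test functions.}
Let $X=\{u\in H^1_{per}(Y):\int_Du=0\}$. Restriction to $D$ maps $X$ onto $\HH$,
by the Sobolev extension theorem, and its kernel is $H^1_0(R)$. So the orthogonal
complement $W$ of $H^1_0(R)$ in $X$ restricts isomorphically onto $\HH$, and
\[
H^1_{per}(Y)=W\oplus H^1_0(R)\oplus\mathbb C .
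\]
Since $a(u,v)=0$ for $v\in H^1_0(R)$, problem \eqref{weak} with $s\neq0$ is
equivalent to
\begin{align}
a(u,v)+s\,b(u,v)&=0\qquad\text{for }v\in W,\label{one}\\
b(u,v)&=0\qquad\text{for }v\in H^1_0(R),\label{two}\\
a(u,1)+s\,b(u,1)&=0.\label{three}
\end{align}
We consider this system for $s=0$ as well.

\smallskip\noindent
Step II. \emph{Solving the first two equations.}
The left sides of \eqref{one} and \eqref{two} define a bounded operator
$L:X\to W^*\times H^1_0(R)^*$, holomorphic in the parameters; the stars denote
spaces of conjugate linear functionals. For $\xi\in I$, real $\theta$ and
$\eta=s=0$, the equation $Lu=f$ is triangular. Its first component determines $u$
in $D$, by \eqref{outside}. Its second component is then a Dirichlet problem that
determines $u$ in $R$, by \eqref{inside}. So $L$ is invertible on this compact
set of parameters ($\theta$ being taken modulo $2\pi$). By the Neumann series,
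$L^{-1}$ exists and is holomorphic on a complex $\delta$-neighborhood of it.

There \eqref{one}--\eqref{two} have exactly one solution $U$ in $1+X$. It is
holomorphic, and $U(\xi,0,0)=\psi_0$. Any solution of \eqref{one}--\eqref{two}
with mean $\alpha$ over $D$ equals $\alpha U$, because $L$ is injective. Hence the
system has a nonzero solution exactly when
\[
F(\xi,\eta,s):=a(U,1)+s\,b(U,1)
\]
vanishes. Since $(a+sb)(U,v)=0$ for all $v\in X$, and $U-1\in X$, we also have
$F=(a+sb)(U,U)$. So $F$ is real for real parameters.

\smallskip\noindent
Step III. \emph{Evaluating $F$ for $s=0$ and for $\eta=0$.}
Let $s=0$. In $D$ we have $U=1+i\eta w+O(\eta^2)$ with $w\in\HH$, so
$\nabla_\eta U=i\eta(\nabla w+\kk)+O(\eta^2)$. The terms of order $\eta$ in
\eqref{one} give \eqref{cell}, whence $w=\chi$ and
\[
F(\xi,\eta,0)=-i\eta\int_D\sigma\,\nabla_\eta U\cdot\kk=\eta^2E_0(\xi)+O(\eta^3).
\]
For $\eta=0$ the gradient terms in $F$ vanish, and
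\[
F(\xi,0,s)=-s\xi\int_YU=-sM_0(\xi)+O(s^2).
\]
Therefore
\[
E=\frac{F(\xi,\eta,0)}{\eta^2},\qquad M=\frac{F(\xi,\eta,0)-F(\xi,\eta,s)}{s}
\]
are holomorphic, are real for real parameters, and take the stated values at
$\eta=s=0$. By construction $F=\eta^2E-sM$.
\end{proof}

\section{Band structure of the crystal}

We now state the results of \cite[section 4]{CL}. They are proved in sections
\ref{convergence} and \ref{signs}.

\begin{theorem}\label{branches}
The relation \eqref{quasi} has an infinite sequence of branches
$\xi_0^n(\tau,\kk)$. Given $I$ and $\tau_*>0$, there is $\rho_*>0$ with the
following property. If $\xi_0\in I$, $0<\tau\le\tau_*$ and $\kk$ satisfy
\eqref{quasi}, then for $0<\rho<\rho_*$ the dispersion relation of the crystal
has a branch given by a convergent series with real coefficients,
\begin{equation}\label{xiseries}
\xi=\xi_0+\sum_{l\ge1}(\rho\tau)^l\xi_l .
\end{equation}
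\end{theorem}

\begin{theorem}\label{fields}
The Bloch waves on this branch are the constant multiples of \eqref{wave}, where
$\omega/c=\sqrt{\xi/\epsilon_r}$ and
\begin{equation}\label{useries}
u=\psi_0+\sum_{l\ge1}(\rho\tau)^li^l\psi_l,\qquad \int_D\psi_l=0\quad(l\ge1),
\end{equation}
with $\psi_0$ taken at $\xi_0$. The series converges absolutely in $H^1(Y)$ for
$0\le\rho<\rho_*$. The sequences $\{\xi_l\}$, $\{\psi_l\}$ are the unique
solution of the hierarchy obtained by inserting \eqref{xiseries} and
\eqref{useries} in \eqref{weak} and equating powers of $\rho$.
\end{theorem}

The intervals $I_n$ of \cite{CL} stay away from $\Sigma$ and, among other points,
from the zeros of $E_0$ and $M_0$. Taking $I=\overline{I_n}$ and
$\tau_*^2=\max_I|M_0/E_0|$ covers every $\tau$ with $\xi_0^n\in I_n$, and gives a
radius depending only on $I_n$. By uniqueness, our coefficients are those of
\cite{CL}.

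\begin{theorem}\label{bands}
Fix $\kk$, and suppose that neither $\mu_{eff}$ nor
$\epsilon_{eff}^{-1}\kk\cdot\kk$ vanishes on $I$. There is $\eta_*\in(0,1)$ such
that the following holds for all sufficiently small $\rho>0$.
\begin{itemize}
\item If they have the same sign, then $I$ lies in a pass band: each $\xi\in I$
carries a Bloch wave along $\kk$ with $0<\eta<\eta_*$.
\item If they have opposite signs, then $I$ lies in a stop band: no $\xi\in I$
carries a Bloch wave along $\kk$ with $0\le\eta\le\eta_*$, that is, with
$0\le\tau\le\eta_*/\rho$.
\end{itemize}
\end{theorem}

\section{Discreteness of the generalized electrostatic spectrum}
\label{spectrum}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $q\in(0,1)$ be a point of the spectrum that is not an isolated eigenvalue of
finite multiplicity. Weyl's criterion \cite[Theorem VII.12]{RS} provides an
orthonormal sequence $u_n\in\HH$ with $(S-q)u_n\to0$. Then $u_n\to0$ in $L^2(D)$
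by Rellich's theorem, and
\[
\|\nabla u_n\|_{L^2(H)}^2=(Su_n,u_n)\to q,\qquad\|\nabla u_n\|_{L^2(P)}^2\to1-q .
\]
Moreover, for every bounded sequence $v_n$ in $H^1_{per}(D)$,
\begin{equation}\label{balance}
(1-q)\int_H\nabla u_n\cdot\nabla\overline v_n
-q\int_P\nabla u_n\cdot\nabla\overline v_n\to0 .
\end{equation}

Let $J$ be the reflection across $\partial P$ along normals. It is a smooth
involution of a collar of $\partial P$, it exchanges the two sides, and its
derivative on $\partial P$ is orthogonal. Given $\gamma>1$, take the collar so
thin that composition with $J$ increases $L^2$ norms of gradients by a factor of
at most $\gamma$. Let $0\le\varphi\le1$ be a smooth cutoff, supported in the
collar and equal to $1$ on $\partial P$.

Put $v_n=u_n$ in $P$ and $v_n=\varphi\,(u_n\circ J)$ in $H$. The traces on
$\partial P$ agree, so $v_n$ is bounded in $H^1_{per}(D)$. Since $u_n\to0$ in
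$L^2$,
\[
\|\nabla v_n\|_{L^2(H)}\le\gamma\|\nabla u_n\|_{L^2(P)}+o(1).
\]
Now \eqref{balance} and the Cauchy--Schwarz inequality give
$q(1-q)\le\gamma(1-q)\sqrt{q(1-q)}$, that is, $q\le\gamma^2(1-q)$. Exchanging the
roles of $P$ and $H$ gives $1-q\le\gamma^2q$. Letting $\gamma\to1$, we find
$q=\frac12$.
\end{proof}

\section{Convergence and uniqueness of the power series}
\label{convergence}

\begin{proof}[Proof of Theorems \ref{branches} and \ref{fields}]
Step I. \emph{Infinitely many branches.}
Since $1\notin H^1_0(R)$, infinitely many $\langle\phi_j\rangle$ are nonzero, and
$M_0$ has infinitely many poles. For $\xi>\xi_p$ we have $\sigma\ge1$, so $E_0$
is continuous and positive. By \eqref{mu} and Lemma \ref{monotone},
$M_0-\tau^2E_0$ increases strictly from $-\infty$ to $+\infty$ between any two
consecutive poles above $\xi_p$. It therefore has exactly one zero
$\xi_0^n(\tau,\kk)$ there. As $\tau^2=M_0/E_0$ at this zero, the zero lies
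outside $\Sigma$ for all but finitely many $\tau$.

\smallskip\noindent
Step II. \emph{Convergence.}
Let $I$ be arbitrary, below or above $\xi_p$. With $\eta=\rho\tau$ and
$s=\rho^2\neq0$, equation \eqref{relation} becomes
\[
G(\xi,\rho,\tau,\theta):=M(\xi,\rho\tau,\rho^2)-\tau^2E(\xi,\rho\tau)=0 .
\]
The solutions $(\xi_0,\tau,\theta)$ of \eqref{quasi} in
$I\times[0,\tau_*]\times[0,2\pi]$ form a compact set. At each of them, with
$\rho=0$, we have $G=0$ and
\[
\partial_\xi G=M_0'-\tau^2E_0'>0
\]
by Lemma \ref{monotone}. By the holomorphic implicit function theorem, the zeros
of $G$ in a polydisc about such a point form the graph of a holomorphic function
$\xi(\rho,\tau,\theta)$. This function is real for real arguments, because its
conjugate is then also a zero in the polydisc. Finitely many polydiscs cover the
compact set. Hence there is a single $\rho_*>0$ such that, for each point of the
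set, the functions
\[
\xi(\rho)\qquad\text{and}\qquad u(\rho)=U(\xi(\rho),\rho\tau,\rho^2)
\]
are holomorphic for $|\rho|<\rho_*$, with $\xi(0)=\xi_0$ and $u(0)=\psi_0$. By
Theorem \ref{exact} they solve \eqref{weak}, the solution is unique up to a
factor for $\rho\ne0$, and $u(\rho)$ has mean $1$ over $D$. Their Taylor series
are \eqref{xiseries} and \eqref{useries}, and these converge absolutely by
Cauchy's estimates.

\smallskip\noindent
Step III. \emph{Uniqueness.}
Suppose formal series $\xi$ and $u$ of the form \eqref{xiseries},
\eqref{useries} satisfy \eqref{weak}. A factor $\rho^2$ can be cancelled in a
formal series, so they satisfy \eqref{one}--\eqref{three}. The formal series for
$L$ has an invertible constant term, so $u=U(\xi,\rho\tau,\rho^2)$, and then
\eqref{three} gives $G=0$. The coefficient of $\rho^l$ in $G$ is
$(M_0'-\tau^2E_0')(\xi_0)\,\tau^l\xi_l$ plus terms involving only
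$\xi_0,\dots,\xi_{l-1}$. This determines every $\xi_l$, and hence every $\psi_l$.
\end{proof}

\section{Pass bands and stop bands}
\label{signs}

\begin{proof}[Proof of Theorem \ref{bands}]
Choose $\eta_*<\min(\delta,1)$ so small that $E$ and $M$ keep the signs of $E_0$
and $M_0$ for $\xi\in I$ and $0\le\eta,s\le\eta_*$. Let $0<\rho^2\le\eta_*$, and
consider $F=\eta^2E-\rho^2M$ for $0\le\eta\le\eta_*$. If the signs are opposite,
$F$ never vanishes. If they agree, $F$ has the sign of $-M$ at $\eta=0$. At
$\eta=\eta_*$ it has the sign of $E$ once $\rho$ is small, uniformly on $I$. So
it vanishes in between. Both claims now follow from Theorem \ref{exact}.
\end{proof}

\section{Stop bands at larger wave numbers}
\label{range}

The proof of the main result is complete. This last section examines the bound
$\eta\le\eta_*$ in Theorem \ref{bands}. The obstruction to removing it is the
Bloch spectrum of the electrostatic problem, studied for two phases in
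\cite{BDT}. The example also uses the classical analyticity of effective
coefficients in the contrast \cite{GP}.

\begin{theorem}\label{sharp}
\textup{(a)} If $I\subset(\xi_p,\infty)$ and $\mu_{eff}<0$ on $I$, then for small
$\rho$ no $\xi\in I$ carries a Bloch wave, whatever the direction and wave
number.

\textup{(b)} There are $P$, $R$, $\xi_p$, $\kk$ and an open interval
$O\subset(0,\xi_p)\setminus\Sigma$, with $E_0M_0<0$ on $O$, such that each open
subinterval of $O$ contains, for all small $\rho$, the frequency $\xi$ of a Bloch
wave along $\kk$ with $0<\eta<1$.
\end{theorem}

\begin{proof}
Write $\beta=\eta\kk$. Multiplication by $\exp(2\pi in\cdot\y)$,
$n\in\mathbb Z^2$, shows that only $\beta$ modulo $2\pi\mathbb Z^2$ matters.

(a) Here $E_0>0$ in all directions, so the argument of section \ref{signs} is
uniform in $\kk$ and covers $|\beta|\le\eta_*$. Let $\beta\in[-\pi,\pi]^2$ with
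$|\beta|\ge\eta_*$. No nonzero periodic function satisfies $\nabla u+i\beta u=0$
in $D$, and $\sigma\ge1$. So $a$ is coercive on $H^1_{per}(D)$ by Rellich's
theorem. Multiplication by $\exp(i\beta\cdot\y)$ reduces $b$ on $H^1_0(R)$ to
\eqref{inside}. Thus the whole system \eqref{one}--\eqref{three} is triangular
and invertible at $s=0$. By compactness it remains invertible for small $s$,
uniformly in $\xi$ and $\beta$.

(b) For $s=0$, equation \eqref{one} alone determines $U$ in $D$. So $E$ depends
on $\xi$ and $\xi_p$ only through $z$, and we write $E(z,\eta)$ and $E_0(z)$.
Here $z$ avoids the closed countable set of numbers
$(\lambda_j+\frac12)/(\lambda_j-\frac12)\le0$, $\lambda_j\ne\frac12$. For small
$\eta\ne0$, the form $a$ has a null vector in $H^1_{per}(D)$ exactly when $E=0$.
By \eqref{eps}, $E_0=h+zp$, where $h$ and $p$ are the integrals of
$|\nabla\chi+\kk|^2$ over $H$ and $P$. We have $h+p>0$ because $\kk\cdot\y$ is
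not periodic. Hence $E_0\neq0$ and $0\le\arg E_0<\pi$ for
$\operatorname{Im}z>0$. At a real zero of $E_0$ we have $z<0$ and, as in Lemma
\ref{monotone}, $\partial_zE_0=p>0$.

\smallskip\noindent
Step I. \emph{A cell with an indefinite effective tensor.}
Let $e_1(z)$ and $e_2(z)$ be the values of $E_0$ in the coordinate directions.
Fix $R\subset(0,1)\times(\frac12,1)$. Let $P\subset(0,1)\times(0,\frac12)$
contain $[r,1-r]\times[\frac18,\frac38]$, where $r$ is small. For $z>0$, $E_0$ is
the minimum of $\int_D\sigma|\nabla w+\kk|^2$ over periodic $w$. Taking
$w=|y_2-\frac12|$ gives $e_2\le2$. The Cauchy--Schwarz inequality on the lines
$y_2\in(\frac18,\frac38)$ gives $e_1\ge\frac14(2r+1/z)^{-1}$. At $z=1$ the ratio
$e_1/e_2$ does not depend on $P$, while at $z=1/r$ it is at least $1/(24r)$. Fix
$r$ so small that these values differ.

Suppose $e_1e_2\ge0$ wherever it is defined on the real axis. Then
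$\arg e_1-\arg e_2$ is a bounded harmonic function on the upper half plane whose
boundary values vanish off a countable set. It is therefore zero, so $e_1/e_2$ is
constant, a contradiction. Thus $e_1e_2<0$ at some real $z$, and $E_0$ vanishes
there for some direction. Since $\partial_zE_0>0$, the zero persists when the
direction is perturbed. We obtain $\kk$ of irrational slope and $z_*<0$ with
$E_0(z_*)=0$ along $\kk$, but $e_1(z_*)\ne0$.

\smallskip\noindent
Step II. \emph{The zero moves with $\eta$.}
For $z=z_*$, let $A(\beta)$ represent $a$ on $H^1_{per}(D)$. It is polynomial in
$\beta$, and by \eqref{outside} and Rellich's theorem it differs from a fixed
invertible operator by a compact one. By the analytic Fredholm theorem
\cite[Theorem VI.14]{RS}, $A(\eta\kk)$ is either invertible off a discrete set of
$\eta$ or never invertible. If $E(z_*,\cdot)\equiv0$, the second case holds. The
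line $\mathbb R\kk$ is dense modulo $2\pi\mathbb Z^2$ and invertibility is an
open condition, so $A(\beta)$ then has a null vector for every real $\beta$. This
forces $e_1(z_*)=0$, a contradiction. Hence the analytic solution $z(\eta)$ of
$E(z,\eta)=0$ with $z(0)=z_*$ is not constant. For small $\eta>0$ it moves
monotonically to one side of $z_*$, where $E_0$ has a fixed sign.

\smallskip\noindent
Step III. \emph{Choice of the plasma frequency.}
The function $M_0$ does not depend on $\xi_p$ and takes both signs. Choose
$\xi_*>0$ outside $\{\nu_j\}$ at which its sign is opposite to the one just
found. Put $\xi_p=\xi_*(1-1/z_*)$, so that $\xi_*$ corresponds to $z_*$ and
$\xi_*\in(0,\xi_p)\setminus\Sigma$. Apply Theorem \ref{exact} near $\xi_*$. As
$\eta$ runs over a sufficiently short interval $(0,\eta_0)$, the frequency
corresponding to $z(\eta)$ sweeps out an open interval $O$ on which $E_0M_0<0$.
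Given an open subinterval, fix $\eta$ for which this frequency lies in it. Then
$F(\cdot,\eta,0)$ changes sign there, and so does $F(\cdot,\eta,\rho^2)$ for all
small $\rho$. Its zero is the required frequency.
\end{proof}

\end{document}
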